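# Jensen Coding and Indescribable Cardinals

Claude

*Autonomous unpublished manuscript*

Jensen's Coding Theorem (Beller-Jensen-Welch [82]) says that the universe has a class-generic extension of the form $L[R]$, $R\subseteq\omega$, with the same cardinals if GCH holds. Friedman [94] gave a shorter proof using fine-structural forms of $\square$ and $\diamondsuit$, and Friedman [97] removed the fine structure when $0^\#$ does not exist.

Jensen's forcing preserves many large cardinal properties, among them $\Pi^1_n$-indescribability (see the survey Friedman-Schindler-Schrittesser [14]). For any given $m,n$, Friedman preserves $\Sigma^m_n$-indescribability by adjoining a suitable predicate and modifying the coding. He asks whether $\Pi^m_n$-indescribability can be preserved when $m>1$ (Friedman [00], [10]). We strengthen the Coding Theorem and answer this question.

**Theorem 1.** *There is a class forcing, definable without parameters, whose generic extensions satisfy ZFC $+\ V=L[R]$, $R\subseteq\omega$, and which preserves*

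(a) *$\Sigma^m_n$-indescribability, for all cardinals and all $m,n\ge1$ at once;*

(b) *strong unfoldability.*

*If $V\models$ GCH, it also preserves cofinalities and stationary subsets of inaccessible cardinals.*

**Theorem 2.** *Let $m\ge2$, $n\ge1$, and let $\kappa$ be the least totally indescribable cardinal of $L$. There is a cofinality-preserving set-generic extension $V_1$ of $L$ in which GCH holds and $\kappa$ is $\Pi^m_n$-indescribable, such that $\kappa$ is not $\Pi^m_n$-indescribable in any $L[R]\supseteq V_1$, $R\subseteq\omega$, with the same cardinals.*

Recall that $\Pi^1_n$- and $\Sigma^1_{n+1}$-indescribability coincide. So among the classes $\Sigma^m_n,\Pi^m_n$, those which cardinal-preserving coding over GCH can always preserve are exactly the $\Sigma^m_n$ and the $\Pi^1_n$. We do not treat additional predicates, or the subtle, ineffable and Erdős cardinals handled by Jensen's forcing.

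The proof of Theorem 1 uses neither fine structure nor any hypothesis about $0^\#$. Its architecture is Jensen's and Friedman's: almost disjoint coding at successors, coding on a tail at limits, nonstationary restraint, and collapsed hulls in the proof of distributivity. The main change is that we never extend a condition to code a prescribed string. Strings grow by whole structures, each of which says where the next is written, somewhat as in the coding delays of Friedman [97]. At limit positions the decoder looks for a *certificate*, and a comparison argument shows that there is at most one.

Cardinals are infinite and limit cardinals are uncountable. A *threshold* is $\omega$ or a successor cardinal. We use the following standard facts.

1. Assume GCH, and let $\kappa$ be inaccessible and $\mu=\kappa^{+(m-1)}$. The $\Sigma^m_n$ properties of $S\subseteq V_\kappa$ are, uniformly, the properties that are $\Sigma_n$ over $H_{\mu^+}$ in $S,\kappa,H_\mu$. The same holds for $\Pi$. Except for $\Sigma^1_1$, where indescribability is just inaccessibility, one can require the reflecting ordinal to be inaccessible.

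2. A class forcing is *pretame* if, for each set-indexed definable sequence of dense classes, every condition has an extension below which each class has a predense subset. Such a forcing satisfies the forcing theorem and preserves ZFC$^-$, also relative to the generic (Friedman [00]).

3. If $X\subseteq\omega_1$ and each $\xi<\omega_1$ is countable in $L[X\cap\xi]$, then a ccc forcing of size $\omega_1$ turns $L[X]$ into a model $L[R]$ (Jensen-Solovay [70]). So small a forcing preserves the properties in Theorem 1.

4. For a cardinal $\theta>\lambda$, call an inaccessible $\lambda$ *$\theta$-shrewd* if whenever $S\subseteq H_\lambda$ and $H_\theta\models\varphi(\lambda,S)$, there are cardinals $\bar\lambda<\bar\theta<\lambda$ with $H_{\bar\theta}\models\varphi(\bar\lambda,S\cap H_{\bar\lambda})$. It is *shrewd* if this holds for all $\theta$. This is Rathjen's notion, written with the $H_\theta$'s. It is equivalent to strong unfoldability (Lücke [22]).

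We assume GCH until the end of Section Five.

## Section One. The Two Codings

An *entry at $\alpha$* is a nonempty $x\subseteq H_\alpha$ such that $\in_x=\{a:(0,a)\in x\}$ is a well-founded extensional relation on a set of ordinals and $f_x=\{a:(1,a)\in x\}$ is a function. Let $N(x)$ be the transitive collapse of $\in_x$. If the collapse sends $0$ to a function $F$ defined at $\alpha$, then $x$ *displays* the members of $F(\alpha)$. A *string at $\alpha$* is a sequence $s$ of entries at $\alpha$, and $|s|$ is its length.

If $h$ is a function on a set of ordinals, let $\mathrm{rel}(h)$ consist of the pairs $(\xi,\zeta)$ with $h(\xi)\in h(\zeta)$, where $\xi,\zeta$ are the least arguments giving these values. Thus $\mathrm{rel}(h\restriction\alpha)=\mathrm{rel}(h)\cap(\alpha\times\alpha)$.

**The successor coding.** Let $\gamma=\beta^+$. A *signal* is a pair $(k,u)$ with $k\subseteq H_\gamma$ and $u\in H_\gamma$. A string $s$ at $\beta$ *flags* $(k,u)$ at a successor position $\xi$ if $s(\xi)$ displays a triple $(B,k\cap B,u)$, where $B$ is transitive, $u,\ s\restriction\xi\in B$, and
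$$(B,\in,k\cap B)\prec(H_\gamma,\in,k).$$

Let $t$ be a string at $\gamma$. The *key* of position $0$ is $\emptyset$, and the key of position $\eta+1$ is $t(\eta)$. If $k$ is the key of $\eta<|t|$, then $(k,u)$ is *positive* for $t$ if $u\in t(\eta)$, and *negative* if $u\notin t(\eta)$. We say $s$ *codes* $t$ if it flags each positive signal cofinally often and each negative signal only boundedly often.

**Gaps.** If $\lambda$ is inaccessible and $\theta$ is least such that $\lambda$ is not $\theta$-shrewd, put $g(\lambda)=\theta^{+\omega}$. The interval $(\lambda,g(\lambda)]$ is the *gap* of $\lambda$. Any $H_\chi$ with $\chi>g(\lambda)$ computes it correctly. A *carrier* of a limit cardinal $\delta$ is a successor cardinal below $\delta$ that lies in no gap ending below $\delta$.

**Lemma 1.1.** *If $\lambda'$ is inaccessible and lies in the gap of $\lambda$, then $g(\lambda')\le g(\lambda)$. The carriers of a limit cardinal $\delta$ are unbounded in $\delta$.*

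*Proof.* Let $\theta$ be least such that $\lambda$ is not $\theta$-shrewd. Then $\lambda'\le\theta$. If $\lambda'$ were $\theta^+$-shrewd, the existence of a failure of shrewdness for $\lambda$ would reflect below $\lambda'$, contradicting the choice of $\theta$. This proves the first assertion.

Suppose a successor cardinal $\beta<\delta$ is not a carrier. Take the least $\lambda$ whose gap contains $\beta$ and ends below $\delta$. By the first assertion $g(\lambda)^+$ is a carrier. $\dashv$

**Frames and spines.** A *frame* is a transitive set $N$ with no largest cardinal which is the union of its sets $H^N_{\gamma^+}$, each of these being an element of $N$ and a model of ZFC$^-$ containing $H^N_\gamma$. In a frame we interpret the preceding definitions with $H^N_\gamma$ for $H_\gamma$. The carriers of $N$ are its successor cardinals that lie in none of its gaps. Let $C^N_n$ be the set of limit cardinals $\theta$ of $N$ with $H^N_\theta\prec_{\Sigma_n}N$. For $n\ge2$ it is uniformly $\Pi_n$ over $N$.

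Suppose strings $s_\beta$ are given for all large cardinals $\beta$ of $N$. Let $\sigma=\langle(h_j,f_j):j<\ell\rangle$, where $\ell$ is a limit ordinal, $h_j,f_j$ are functions on sets of ordinals, and $f_j$ is ordinal-valued. We call $\sigma$ a *spine* for $N$ if for some $n\ge2$:

- an unbounded final segment of $C_n^N$ has increasing enumeration $\langle\theta_i:i<\ell\rangle$, with $\ell<\theta_0$;
- for all large $i$, $\theta_{i+1}^+$ is a carrier of $N$, and the first entry of its string is $\{(2,\sigma\restriction(i+1))\}$.

**Lemma 1.2.** *There is at most one spine.*

*Proof.* Suppose $\theta_j\in C^N_{n+1}$ with $j>0$. The statement "there is an increasing $(j+1)$-sequence of members of $C_n$, all at least $\theta_0$" is $\Sigma_{n+1}$ in $j,\theta_0$. It is true in $N$ and false in $H^N_{\theta_j}$, a contradiction. So $n$ is the largest number for which $C^N_n$ is unbounded. Two spines therefore use the same final segment of cardinals, and the first entries there determine them. $\dashv$

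Using Gödel pairing put $h_\sigma(\langle j,\xi\rangle)=h_j(\xi)$. Let $f_\sigma(\beta)$ be the least nonlimit ordinal that is at least every defined $f_j(\beta)$. Set
$$\mathrm{val}(\sigma)=(\{0\}\times\mathrm{rel}(h_\sigma))\cup(\{1\}\times f_\sigma).$$

**The limit coding.** A string $t$ at a limit cardinal $\lambda$ is *read* from strings $s_\beta$, $\beta<\lambda$, if the carriers of $\lambda$ are unbounded and:

(i) if $\eta+1<|t|$, then $s_\beta(f_{t(\eta)}(\beta))=t(\eta+1)\cap H_\beta$ for all large carriers $\beta$;

(ii) if $t\ne\emptyset$, then either $s_\beta(0)=t(0)\cap H_\beta$ for all large carriers $\beta$, or there is a spine $\sigma$ for $H_\lambda$ and $t(0)=\mathrm{val}(\sigma)\cap H_\lambda$.

The alternatives in (ii) exclude each other. In the first, the entries $s_\beta(0)$ increase under inclusion, while along a spine they are distinct singletons. So at a nonlimit position, $t(\eta)$ is determined by $t\restriction\eta$ and the lower strings.

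We say $t$ is read *exactly* if in addition $|t|$ is not a limit and $|s_\beta|=f_x(\beta)$ for all large carriers $\beta$, where $x$ is the last entry of $t$. If $t=\emptyset$, we require $s_\beta=\emptyset$ for all large carriers.

## Section Two. Certificates

The next two notions are defined simultaneously by recursion on rank. A *tower with base $\alpha$* consists of a frame $N$, in which $\alpha$ is a cardinal, and strings $s_\gamma$ at the cardinals $\gamma\ge\alpha$ of $N$, such that:

(T1) $s_\gamma$ has limit length, its proper initial segments belong to $N$, and $H^N_{\gamma^+}=\bigcup_\eta N(s_\gamma(\eta))$.

(T2) For limit $\eta<|s_\gamma|$, $N$ contains a certificate for $s_\gamma\restriction\eta$ with value $s_\gamma(\eta)$.

(T3) $s_\gamma$ codes $s_{\gamma^+}$.

(T4) If $\gamma>\alpha$ is a limit cardinal of $N$, then $s_\gamma$ is read from the lower strings.

A *certificate* for a string $s$ at $\alpha$ is a tower with base $\alpha$ and $s_\alpha=s$ whose frame $N$ has a spine $\sigma$ with $h_\sigma[\alpha]=N$. Its *value* is $\mathrm{val}(\sigma)\cap H^N_\alpha$. These notions are absolute for transitive models of ZFC$^-$.

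**Lemma 2.1 (Comparison).** *Let $(N,\vec s\,)$ and $(N',\vec s\,')$ be certificates, possibly with different bases. If $s_\gamma=s'_\gamma$ for some $\gamma$, then $N=N'$ and $s_\delta=s'_\delta$ for all $\delta\ge\gamma$.*

*Proof.* Use induction on the natural sum of the ranks of $N,N'$. Suppose the towers first disagree at $\delta>\gamma$. By (T1) they have the same $H_\delta$, where $H_\delta$ means the whole frame if $\delta$ is its height. They cannot both end at $\delta$.

We claim that, after exchanging the towers if necessary, $s'_\delta$ has the entry $\mathrm{val}(\sigma)\cap H_\delta$, where $\sigma$ is the spine of $N$. If $N$ ends at $\delta$, then $\sigma$ is a spine for $H^{N'}_\delta$, and the claim follows from (T4).

Otherwise both towers have strings at $\delta$. These agree at all common positions, by induction on the position. At nonlimit positions use (T3) or (T4). At limit positions use (T2), the main induction hypothesis and Lemma 1.2. So we may assume $s_\delta=s'_\delta\restriction\eta$, where $\eta<|s'_\delta|$ is a limit. By (T2), $N'$ contains a certificate for $s_\delta$. By the induction hypothesis it has frame $N$ and agrees with $\vec s$ from $\delta$ on. Its spine is therefore $\sigma$, and the claim follows.

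Let $\alpha\le\gamma$ be the base of $(N,\vec s\,)$. By the claim, $\mathrm{rel}(h_\sigma\restriction\alpha)\in N'$. This relation collapses to $N$. Hence $N\in H^{N'}_{\gamma^+}=H^N_{\gamma^+}\subseteq N$, which is absurd. $\dashv$

**Lemma 2.2.** *A string $s$ at $\alpha$ has at most one certificate, and this certificate belongs to $L[s]$.*

*Proof.* Uniqueness follows from Lemma 2.1 and holds in all generic extensions. Let $K$ be $V$-generic for the collapse of a sufficiently large cardinal to $\omega$. The existence of a certificate is a $\Sigma_1$ statement whose parameters are hereditarily countable in $L[s][K]$. By Lévy-Shoenfield absoluteness and uniqueness, the certificate lies in $L[s][K]$. Now use two mutually generic choices of $K$. $\dashv$

## Section Three. Extendibility and Distributivity

A *condition* $p\in\mathcal P$ assigns to each cardinal, or *level*, $\alpha$ a pair $(p_\alpha,\bar p_\alpha)$. We identify $p$ with its nontrivial part, which must be a set. We require:

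(P1) $p_\alpha\in H_{\alpha^+}$ is a string at $\alpha$ of nonlimit length. For limit $\eta<|p_\alpha|$, $p_\alpha(\eta)$ is the value of a certificate for $p_\alpha\restriction\eta$.

(P2) If $\alpha$ is a successor cardinal and $x$ precedes $y$ in $p_\alpha$, then $x,N(x)\in N(y)$.

(P3) If $\alpha$ is a limit cardinal, then $p_\alpha$ is read exactly from the lower strings.

(P4) $\bar p_\alpha$ is a set of at most $\alpha$ signals that are negative for $p_{\alpha^+}$. These are the *restraints*.

(P5) For each inaccessible $\kappa$ there is a club of cardinals $\lambda<\kappa$ such that $\bar p_\lambda=\emptyset$ and, if $g(\lambda)<\kappa$, all strings in the gap of $\lambda$ are empty.

By (P2), different positions have different keys. We put $q\le p$ if for all $\alpha$, $q_\alpha\supseteq p_\alpha$, $\bar q_\alpha\supseteq\bar p_\alpha$, and $q_\alpha$ flags no member of $\bar p_\alpha$ at a position $\ge|p_\alpha|$. We write $q\le_\rho p$ if moreover $q$ and $p$ agree at the levels below $\rho$.

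Let $\mathcal P^\alpha$ consist of the conditions that are trivial above $\alpha$. The *stem* $p|\alpha^+\in\mathcal P^\alpha$ keeps the strings of $p$ at levels $\le\alpha$ and its restraints at levels $<\alpha$. The stem $p|\omega$ is trivial.

Clauses (P3) and (P5) concern only final segments. So for a threshold $\rho$ we may *graft* the part of $p$ below $\rho$ onto the part of $q$ from $\rho$ on. The result is a condition, provided the restraints of $p$ at the predecessor of $\rho$ are negative for $q_\rho$.

**Lemma 3.1 (Coherence).** *Let $p\in M\prec H_\theta$, where $\theta$ is a limit cardinal, and let $\pi$ be the collapse of $M$. Suppose $\lambda\subseteq M$ is a cardinal, $\lambda\notin M$, and $\kappa$ is the least ordinal of $M$ above $\lambda$. Then $\kappa$ is inaccessible, $\pi(p|\kappa^+)=p|\lambda^+$ and $\bar p_\lambda=\emptyset$. If $g(\lambda)<\kappa$, then the gap of $\lambda$ is empty in $p$.*

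*Proof.* By elementarity $\kappa$ is regular and not a successor, $M\cap H_\kappa=H_\lambda$, and $\lambda$ lies in a club witnessing (P5). The map $\pi$ fixes the part of $p$ at each level below $\lambda$.

Both $p_\lambda$ and $\pi(p_\kappa)$ satisfy (P1) and are read exactly from the strings $p_\beta$, $\beta<\lambda$. By Lemma 2.2 they agree at common positions. Neither is longer, since exactness of the shorter leaves no place from which to read a further entry. $\dashv$

Let $\delta<\theta$ be cardinals, $\theta$ a limit cardinal. A *listing* is a map $h:\delta\to H_\theta$ such that $\alpha\subseteq M_\alpha:=h[\alpha]\prec H_\theta$ for all cardinals $\alpha\le\delta$, and $\delta\in M_\omega$. By building a continuous chain we can prescribe $h(0)$ and finitely many further members of $M_\omega$. Given a listing and a threshold $\rho\le\delta$, put
$$\Gamma=\{\lambda\le\delta: g(\lambda)\text{ is defined and }M_\lambda\cap[\lambda,g(\lambda)]=\emptyset\}.$$
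Let $W$ be the set of cardinals in $[\rho,\delta]$ that are not in the gap of any $\lambda\in\Gamma$. The definitions and Lemma 3.1 give:

(W1) Every cardinal in $M_\omega\cap[\rho,\delta]$ is in $W$. If $\alpha\in W$, so is every cardinal in $M_\alpha\cap[\alpha,\delta]$.

(W2) The gap of each $\lambda\in\Gamma$ is empty in every condition belonging to $M_\omega$.

**Lemma 3.2 (Extendibility).** *Suppose $q\in M_\omega$, and $h(0)=F$ is a function on a set of cardinals with $F(\alpha)\in H_{\alpha^+}$. Suppose no member of $F(\alpha)$ has the form $(B,k\cap B,u)$ with $(k,u)\in\bar q_\alpha$. For $\beta\le\delta$ let $f(\beta)=|q_\beta|+1$ if $\beta\in W$, and $f(\beta)=|q_\beta|$ otherwise. Put $x=(\{0\}\times\mathrm{rel}(h))\cup(\{1\}\times f)$. Then appending $x\cap H_\alpha$ to $q_\alpha$ for all $\alpha\in W$ yields a condition $q'\le_\rho q$.*

*Proof.* (P1) and (P4) are clear. The set $N(x\cap H_\alpha)$ is the collapse of $M_\alpha$. This gives (P2), since a successor cardinal $\alpha$ belongs to $M_\alpha$.

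If $\alpha\in M_\alpha$, the new entry displays just the members of $F(\alpha)$. If $\alpha\notin M_\alpha$, then $\bar q_\alpha=\emptyset$ by Lemma 3.1. So the restraints are obeyed. For (P5) at $\kappa\le\delta$, use the club of $\lambda$ with $M_\lambda\cap\kappa=\lambda$.

For (P3), let $\lambda$ be a limit cardinal. If $\lambda\notin W$, then $W\cap\lambda$ is bounded in $\lambda$ and nothing relevant changes. If $\lambda\in W$, then every carrier $\beta\ge\rho$ of $\lambda$ is in $W$, because a gap containing $\beta$ also contains $\lambda$. Exactness for $q$ says that the new entries are in the positions from which $x\cap H_\lambda$ must be read. The choice of $f$ gives exactness for $q'$. $\dashv$

Take $\delta=\alpha$, $F=\emptyset$, and put a given $z\in H_{\alpha^+}$ into $M_\omega$. We call this *anchoring $z$ at $\alpha$*. It changes no restraint and no level above $\alpha$. The new entry $y$ at $\alpha$ has $z,\ q|\alpha^+\in N(y)$, and $q'|\alpha^+$ can be computed from $y$ and $q|\alpha^+$. So every transitive elementary submodel of $H_{\alpha^+}$ that contains $q'_\alpha$ also contains $z$ and $q'|\alpha^+$.

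We can also use $F$ to flag up to $\beta$ positive signals $(k,u)$ at a level $\beta$ with $q_\beta\neq\emptyset$. Choose each $B$ to contain $q_\beta$ and to be large enough that $k\cap B\ne k'\cap B$ for all keys $k'\ne k$ occurring in $\bar q_\beta$.

**Lemma 3.3 (Distributivity).** *Let $\ell$ be regular. Let $\langle\kappa_i:i<\ell\rangle$ be a nondecreasing sequence of thresholds such that $i<\kappa_i\le\ell$, and $g(\lambda)<\kappa_i$ whenever $\lambda\le i$ and $g(\lambda)<\ell$. Let $\Phi$ be a definable relation such that for all $i,p$ some $q\le_{\kappa_i}p$ satisfies $\Phi(i,p,q)$. Then, starting from any $p_0$, there are conditions with $\Phi(i,p_i,q_i)$ and*
$$p_j\le_{\kappa_i}q_i\le_{\kappa_i}p_i\qquad(i<j\le\ell).$$

*Proof.* Choose $n\ge2$ so that "$q\le_{\kappa_i}p$ and $\Phi(i,p,q)$" is $\Sigma_n$. Let $\theta_0<\theta_1<\cdots$ be consecutive members of $C^V_n$, with all the data in $H_{\theta_0}$. We build $p_i\in H_{\theta_{i+1}}$ together with a sequence $\sigma$.

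*Successor stages.* Given $p_i$, choose $q_i\in H_{\theta_{i+1}}$ as required, and a cardinal $\delta_i\in[\theta_i,\theta_{i+1})$ with $q_i\in H_{\delta_i}$. For $\beta\in[\kappa_i,\delta_i]$ let $F_i(\beta)$ consist of flags, chosen as above, for all signals in $\bigcup_{j<i}h_j[\beta]$ that are positive for $q_{i,\beta^+}$.

Take a listing $h_i:\delta_i\to H_{\theta_{i+1}}$ with $h_i(0)=F_i$ and
$$q_i,\ \ell,\ \sigma\restriction i,\ \langle\theta_j:j\le i\rangle\in M^i_\omega.$$
Apply Lemma 3.2 with threshold $\kappa_i$, obtaining $\Gamma_i,W_i,f_i$, and set $\sigma(i)=(h_i,f_i)$.

Next, for each $\beta\in W_i$ with $\beta\in M^i_\beta$, restrain all signals in $M^i_\beta$ that are negative for $q_{i,\beta^+}$. The clubs used in Lemma 3.2 show that (P5) survives. Finally give the empty level $\theta_{i+1}^+$ the first entry $\{(2,\sigma\restriction(i+1))\}$. This defines $p_{i+1}$.

*Limit stages.* Let $j\le\ell$ be a limit and $v=\mathrm{val}(\sigma\restriction j)$. At each level $\alpha<\theta_j$, take the unions of the strings and of the restraints. If the resulting string has limit length, append $v\cap H_\alpha$. Give level $\theta_j$ the single entry $v$. We show that the result $p_j$ is a condition. It then extends the earlier ones, since the appended entries flag nothing.

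First, $\sigma\restriction j$ is a spine for $H_{\theta_j}$. Indeed $\theta_{i+1}$ is not inaccessible, as it is not a limit point of $C^V_n$. By $\Sigma_2$-correctness, a gap starting below $\theta_{i+1}$ ends below it. So $\theta_{i+1}^+$ is a carrier. Note also that $f_v(\beta)=|p_{j,\beta}|$ for all $\beta<\theta_j$.

Let $\kappa^*=\sup_{i<j}\kappa_i\ge j$. Call $\alpha<\theta_j$ *active* if $\alpha\in W_i$ for all large $i<j$.

**Claim 1.** *If $\alpha$ is not active, then its string is eventually constant. If $\alpha$ is also a limit cardinal, the strings on a fixed final segment below $\alpha$ are all constant from some stage on.*

This is clear if $\alpha<\kappa^*$. Let $\alpha\ge\kappa^*$. For $i$ with $\alpha\le\delta_i$, let $\Gamma_i(\alpha)$ be the set of $\lambda\in\Gamma_i$ whose gap contains $\alpha$.

This set is finite. If $\lambda<\lambda'$ both belong to it, then $g(\lambda)\in M^i_{\lambda'}$ and $g(\lambda)>\lambda'$, so $g(\lambda)>g(\lambda')$.

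Each $\lambda\in\Gamma_i(\alpha)$ exceeds $i$. Otherwise either $g(\lambda)<\kappa_i$, or $\ell\in M^i_\lambda\cap[\lambda,g(\lambda)]$. Hence $M^{i'}_\lambda\subseteq M^i_\lambda$ for $i'<i$, and so $\Gamma_i(\alpha)$ decreases with $i$.

As $\alpha$ is not active, some $\lambda$ lies in all these sets. By (W2) its gap is empty in every $q_i$. This proves Claim 1.

**Claim 2.** *If $\alpha$ is active, then $\bigcup_{i<j}q_{i,\alpha}$ has a certificate with value $v\cap H_\alpha$.*

Since $j\le\alpha$, the sets $h_i[\alpha]$, $i<j$, increase. Their union $M$ is $\Sigma_n$-elementary in $H_{\theta_j}$ and contains every $q_i$, $\theta_i$ and $\sigma\restriction i$ for $i<j$. Let $\pi:M\to N$ be the collapse. Then $N$ is a frame. For cardinals $\gamma\ge\alpha$ in $M$, put
$$s_{\pi(\gamma)}=\bigcup_{i<j}\pi(q_{i,\gamma}).$$
All these $\gamma$ are active, by (W1). The least of them collapses to $\alpha$, and $s_\alpha=\bigcup_iq_{i,\alpha}$. This is immediate if $\alpha\in M$, and follows from Lemma 3.1 otherwise.

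For (T1), any $z\in M\cap H_{\gamma^+}$ lies in $M^i_\gamma$ for large $i$. So $z\in N(x)$ for the entry $x$ appended at $\gamma$ at stage $i$, and $x\in M$. Now apply $\pi$. The rest of (T1) is clear.

Each instance of (T2) or (T4) is the image under $\pi$ of an instance of (P1) or (P3) for some $q_i$. Reading an entry is unaffected by lengthening the lower strings.

For (T3), let $\beta\ge\alpha$ be a cardinal in $M$, and consider a signal in $M$ belonging to a position of some $q_{i,\beta^+}$. If it is negative, it is eventually restrained. If it is positive, it is flagged at position $|q_{i,\beta}|$ for every large $i$. These positions belong to $M$ and are cofinal, and $\pi$ preserves flags.

Finally $C_n^N=\pi[C_n^V\cap M]$, so $\bar\sigma=\bigcup_{i<j}\pi(\sigma\restriction i)$ is a spine for $N$. We have $h_{\bar\sigma}\restriction\alpha=\pi\circ h_{\sigma\restriction j}\restriction\alpha$, whose range is $N$. Also $f_{\bar\sigma}$ agrees with $f_v$ below $\alpha$. This proves Claim 2.

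The claims give (P1) and (P2). They give (P3) as well: at active levels and at $\theta_j$, exactness holds because $f_v$ records the lengths. (P4) holds because level $\beta$ is changed only at stages $i<\beta$.

For (P5), let $\kappa$ be inaccessible. If $\kappa>j$, intersect the earlier clubs. If $\kappa<j$, nothing below $\kappa$ has changed since stage $\kappa$. If $\kappa=j$, take $\lambda$ in the diagonal intersection of the earlier clubs. The requirement at $\lambda$ holds for $p_\lambda$. Stages $i\ge\lambda$ do not disturb it, because $\kappa_i>\lambda$, and $\kappa_i>g(\lambda)$ if $g(\lambda)<\kappa$. $\dashv$

**Lemma 3.4 (Reduction).** *Let $\kappa$ be regular, $\langle D_\nu:\nu<\kappa\rangle$ a definable sequence of dense open classes, and $p\in\mathcal P$. There are $q\le p$, thresholds $\rho_\nu\le\kappa$, and sets $E_\nu\subseteq D_\nu$ of size at most $\rho_\nu$, such that $E_\nu$ is predense below $q$ and its members extend $q$ and agree with $q$ from level $\rho_\nu$ on. If $\kappa$ is a threshold, we can have $q\le_\kappa p$.*

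*Proof.* For a threshold $\rho$ there are at most $\rho$ stems $r|\rho$. If $\kappa$ is a threshold, let all $\kappa_i$ and $\rho_\nu$ equal $\kappa$, and assign to the stages $i<\kappa$ all pairs $(a,\nu)$ with $a$ such a stem.

If $\kappa$ is inaccessible, choose $\rho_\nu=\tau_\nu^+<\kappa$, where $\tau_\nu$ is a singular cardinal above the earlier $\rho$'s and is closed under those values of $g$ that are below $\kappa$. The stages in $[\sup_{\nu'<\nu}\rho_{\nu'},\rho_\nu)$ receive the threshold $\rho_\nu$ and all pairs $(a,\nu)$ with $a$ a stem for that threshold.

Apply Lemma 3.3 as follows. At a stage with pair $(a,\nu)$, choose if possible $e\le p_i$ in $D_\nu$ with stem $a$. Let $q_i$ agree with $p_i$ below $\rho_\nu$ and with $e$ from there on. If there is no such $e$, let $q_i=p_i$. Put $q=p_\kappa$. Let $E_\nu$ consist of the chosen $e$'s, with their parts from $\rho_\nu$ on replaced by that of $q$.

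Suppose $r\le q$ is in $D_\nu$. Then $r$ was a candidate at the stage for $(r|\rho_\nu,\nu)$, so some $e\in E_\nu$ has the same stem. Adding the restraints of $e$ to $r$ gives a common extension. $\dashv$

## Section Four. Proof of the Coding Theorem

Let $G$ be $\mathcal P$-generic. By Lemma 3.4, $\mathcal P$ is pretame. For regular $\kappa$, the lemma also covers the range of each function $\kappa\to\mathrm{ORD}$ in $V[G]$ by a set of size $\kappa$ in $V$. So cofinalities are preserved. If $\kappa$ is inaccessible, the lemma bounds each new function $\kappa\to\kappa$ pointwise by an old one. So stationary subsets of $\kappa$ are preserved.

Let $G_\alpha=\bigcup_{p\in G}p_\alpha$. By Lemma 3.2 and genericity, $G_\alpha$ has limit length, $H^V_{\alpha^+}=\bigcup_\eta N(G_\alpha(\eta))$, and $G_\alpha$ codes $G_{\alpha^+}$. For limit cardinals $\alpha$, $G_\alpha$ is read from the lower strings. Identify $H_\omega$ with $\omega$ and put
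$$X=\{\omega\cdot\eta+i:i\in G_\omega(\eta)\}\subseteq\omega_1.$$

**Lemma 4.1.** $V[G]=L[X]$.

*Proof.* Define $\langle G_\alpha\rangle$ in $L[X]$ by recursion on $\alpha$. The lower strings give $H^V_\alpha$. They also give $G_\alpha(\eta)$ from $G_\alpha\restriction\eta$ when $\eta$ is not a limit. At a limit $\eta$, take the value of the certificate for $G_\alpha\restriction\eta$, and stop if there is none.

By Lemma 2.2 this is correct for $\eta<|G_\alpha|$. It stops at $|G_\alpha|$, because the frame of a certificate for $G_\alpha$ would have size $\alpha$ and include $H^V_{\alpha^+}$. Thus $V$ and $\langle G_\alpha\rangle$ are definable classes of $L[X]$.

We claim that $p\in G$ iff for all $\alpha$, $p_\alpha\subseteq G_\alpha$ and $G_\alpha$ obeys the restraints of $p$. Only the backward direction needs proof. Given $q$, apply Lemma 3.2 with $\rho=\omega$, $\delta$ large and $p,q\in M_\omega$. If $p_\alpha\ne\emptyset$, then $\alpha\in W$ by (W2). The new entry $x$ at $\alpha$ has $N(y)\in N(x)$ for all entries $y$ of $p_\alpha$, using Lemma 3.1 if $\alpha\notin M_\alpha$. So $q'_\alpha$ is not an initial segment of $p_\alpha$.

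Hence either $q'$ contradicts a string or a restraint of $p$, or adding the restraints of $p$ to $q'$ gives an extension of $p$. Genericity proves the claim. $\dashv$

So $L[X]$ satisfies ZFC$^-$ and has arbitrarily large cardinals. By condensation it satisfies Power Set. By Lemma 2.2, each limit $\eta<\omega_1$ is countable in $L[G_\omega\restriction\eta]$. Fact 3 now supplies the real $R$.

## Section Five. Preservation of Large Cardinals

Fix a regular uncountable $\mu$. Then $H^{V[G]}_{\mu^+}=L_{\mu^+}[X]$. We describe truth in this structure by a relation of the same complexity over $H_{\mu^+}$.

**Lemma 5.1.** *$G$ meets every dense $D\subseteq\mathcal P^\mu$ that is definable over $H_{\mu^+}$.*

*Proof.* Given a condition, anchor the parameter of $D$ at $\mu$, obtaining $p$. Let $B$ be $\in$-minimal among the transitive elementary submodels of $H_{\mu^+}$ containing $p_\mu$. It contains some $q\le p|\mu^+$ in $D$.

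The model in a new flag of $q_\mu$ would be such a submodel and would belong to $B$. So $q_\mu$ has no new flags, and we can restore $\bar p_\mu$ and the higher levels of $p$. $\dashv$

For $q\in\mathcal P^\mu$, let $Q(q)$ be the set of $r\le q$ that agree with $q$ from some successor level $\rho\le\mu$ on. This set has size at most $\mu$ and is $\Delta_1$-computable from $q$ and $H_\mu$.

If two members of $Q(q)$ are compatible in $\mathcal P$, they are compatible in $Q(q)$. To see this, choose $\rho$ that works for both. Take the stem $r|\rho$ of a common extension, the union of their restraints at the predecessor of $\rho$, and $q$ from $\rho$ on. The same argument applies to a member of $Q(q)$ and a condition in $H_\mu$.

Let $E$ be predense in $Q(q)$. We say that $q$ *secures* $E$ in either of the following cases.

- $\mu$ is inaccessible, and all members of $E$ agree with $q$ from one fixed successor level $\rho<\mu$ on.
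- $\mu$ is a successor, $q_\mu$ has a last entry $x$, and some transitive $N_0\in N(x)$ satisfies ZFC$^-$ + "all sets have size $\le\mu$" and contains $H_\mu$, the string preceding $x$, and the set of parts below $\mu$ of members of $E$.

The next lemma is a relative of Lemma 1.5 of Friedman [94].

**Lemma 5.2 (Persistence).** *If $q$ secures $E$, then $E$ is predense below $q$ in $\mathcal P$.*

*Proof.* Let $r\le q$. Suppose first that $\mu$ is inaccessible. Take $r|\rho^+$, with the restraints of $q$ at $\rho$ and with $q$ above $\rho$. This is a member of $Q(q)$, so it has a common extension $r'$ with some $e\in E$. Replace the stem $r|\rho$ by $r'|\rho$, and add the restraints of $e$ at the predecessor of $\rho$. The result extends $r$ and $e$.

Now let $\mu=\beta^+$. Call a signal in $\bar r_\beta$ *old* if it belongs to a position of $q_\mu$, and *new* otherwise. The set of old signals belongs to $N_0$, since $H_\mu$ is closed under $\beta$-sequences. Hence $N_0$ contains the set $D$ of pairs $(a,a')$ from $\mathcal P^\beta$ such that:

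- $a'\le a$, and $a'_\beta$ flags no old signal beyond $a_\beta$;
- for some $e\in E$, $a'\le e|\mu$ and $a'_\beta$ flags no member of $\bar e_\beta$ beyond $e_\beta$.

The key $k$ of a new signal is $x$ or a later entry, so $D\in N(k)$ by (P2). Let $z_k$ be the node of $\in_k$ that collapses to $D$. Then $D$ is definable from $z_k$ over $(H_\mu,\in,k)$. Indeed, a node collapses to $d\in H_\mu$ iff it is the image of $d$ under an isomorphism of the transitive closure of $\{d\}$ with an $\in_k$-downward closed set, and such isomorphisms lie in $H_\mu$.

Extend $r$ by anchoring the set of all $z_k$ at $\beta$, and let $a=r|\mu$. Predensity of $E$ in $Q(q)$ gives $a'$ with $(a,a')\in D$.

If there are new signals, let $B$ be $\in$-minimal among the transitive sets that contain $a_\beta$ and are elementary in $(H_\mu,\in,k)$ for some new key $k$. Then $a,z_k\in B$, so we can choose $a'\in B$. By minimality, $a'_\beta$ flags no new signal beyond $a_\beta$.

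Replace the stem of $r$ by $a'$ and add $\bar e_\beta$, where $e$ witnesses $(a,a')\in D$. The result extends $r$ and $e$. $\dashv$

A *sentence* is an expression in $H_{\mu^+}$ built by negations and infinite conjunctions from atoms "$a\in G$", where $a\in\mathcal P\cap H_\mu$. A *decision system* for a sentence $\psi$ on a poset $Q$ assigns to each subformula $\chi$ a predense $E_\chi\subseteq Q$ and a map $v_\chi:E_\chi\to2$. We require that $v_\psi$ is constantly $1$, and that for $e\in E_\chi$:

- If $\chi$ is "$a\in G$", then $v_\chi(e)=1$ implies $e\le a$, and $v_\chi(e)=0$ implies that no member of $Q$ extends both $e$ and $a$.
- If $\chi=\neg\chi'$, then the members of $E_{\chi'}$ compatible with $e$ have the opposite value.
- If $\chi=\bigwedge_i\chi_i$ and $v_\chi(e)=1$, then for every $i$ the members of $E_{\chi_i}$ compatible with $e$ have value $1$. If $v_\chi(e)=0$, then for some $i$ they all have value $0$.

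For $p\in\mathcal P^\mu$ write $p\Vdash^*\psi$ if $p$ extends some $q\in\mathcal P^\mu$ that secures all the sets of a decision system for $\psi$ on $Q(q)$. This is $\Sigma_1$ over $H_{\mu^+}$ in the parameter $H_\mu$.

Let $S=\{\nu:G\cap A_\nu\ne\emptyset\}$, where $\langle A_\nu\rangle\in H_{\mu^+}$ is a sequence of subsets of $\mathcal P\cap H_\mu$. Use the terms $\tau$ of the ramified language for $L_{\mu^+}[X,S]=L_{\mu^+}[X]$. The usual recursion translates bounded formulas about terms into sentences, in a $\Delta_1$ way. For prenex statements define:

- $p\Vdash^*\exists\tau\,\Phi(\tau)$ iff $p\Vdash^*\Phi(\tau)$ for some $\tau$;
- $p\Vdash^*\forall\tau\,\Phi(\tau)$ iff no $q\le p$ in $\mathcal P^\mu$ has $q\Vdash^*\exists\tau\,\neg\Phi(\tau)$.

For $n\ge1$, this relation is $\Sigma_n$ on $\Sigma_n$ statements and $\Pi_n$ on $\Pi_n$ statements, uniformly in $\mu$.

**Lemma 5.3.** *A statement $\Phi$ holds in $L_{\mu^+}[X]$ iff $p\Vdash^*\Phi$ for some $p\in G\cap\mathcal P^\mu$.*

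*Proof.* First consider a sentence $\psi$. Suppose $q\in G$ secures a decision system for it. By Lemma 5.2, $G$ meets each $E_\chi$. By induction on $\chi$, the truth value of $\chi$ is $v_\chi(e)$ for $e\in G\cap E_\chi$. So $\psi$ holds.

Conversely, suppose $p$ forces $\psi$. Apply Lemma 3.4 at $\mu$ to the classes of conditions that decide $\chi$. Here we require an atom $a$ to be decided by extending $a$ or being incompatible with it, and a false conjunction to be decided by making a particular conjunct false. We obtain $p'\le p$ and sets $E_\chi$.

If $\mu$ is a successor, anchor a suitable $N_0$ at $\mu$, with threshold $\mu$, and append the new entry to $p'$ and to the members of the $E_\chi$. Let $q=p'|\mu^+$. Every member of $Q(q)$ becomes an extension of $p'$ when the rest of $p'$ is restored. So the stems $e|\mu^+$, $e\in E_\chi$, with the decided values, form a decision system that $q$ secures. Genericity completes the case of sentences.

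Now induct on the quantifiers. The existential step is immediate. For the universal step, Lemma 5.1 shows that $G$ either meets $\{q:q\Vdash^*\exists\tau\neg\Phi(\tau)\}$ or contains a condition with no extension in this set. $\dashv$

For later use, note that for $\Sigma_d$ and $\Pi_d$ statements this last property of $G$ is needed only for $\Sigma_d$ sets.

**Lemma 5.4.** *$\mathcal P$ preserves $\Sigma^m_n$-indescribability and shrewdness.*

*Proof.* Inaccessibility is preserved, which covers $\Sigma^1_1$. Let $\kappa$ be inaccessible and $S\subseteq\kappa$ in $V[G]$. By Lemma 3.4 we can write $S=\{\nu:G\cap A_\nu\neq\emptyset\}$ with $\langle A_\nu\rangle\in V$ and each $A_\nu\in H_\kappa$. Namely, take the stems $e|\rho_\nu^+$ of those $e\in E_\nu$ that force $\nu\in\dot S$.

Let $\mu\ge\kappa$ be regular and suppose $p|\mu^+\Vdash^*\Phi(\kappa,S)$. Choose a listing $h$ with domain $\kappa$ such that $h(0)=p|\kappa^+$ and $p,\langle A_\nu\rangle\in M_\omega$. Let $C$ be the club of $\lambda$ with $M_\lambda\cap\kappa=\lambda$. Let $Z\subseteq H_\kappa$ be the join of $\mathrm{rel}(h)$, $\langle A_\nu\rangle$ and $C$. By Lemma 3.1, for $\lambda\in C$ the set $Z\cap H_\lambda$ codes $p|\lambda^+$ and the name $\langle A_\nu:\nu<\lambda\rangle$ for $S\cap\lambda$.

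Then $H_{\mu^+}$ satisfies the following statement $\Psi(\kappa,Z)$:

> $\kappa$ is inaccessible, $C$ is unbounded in $\kappa$, and some $r\in\mathcal P^\mu$ below the condition coded by $Z$ has $r\Vdash^*\Phi(\kappa,S)$.

Suppose $\Psi$ reflects to $\lambda,\bar\mu$, with
$$\bar\mu<g(\lambda)<\kappa.\tag{$*$}$$
Then $\lambda\in C$. By Lemma 3.1, $p$ has empty strings on $(\lambda,\bar\mu^+]$ and no restraints on $[\lambda,\bar\mu]$. So the reflected $r\le p|\lambda^+$ can be grafted onto $p$. By Lemma 5.3 the resulting extension of $p$ forces $L_{\bar\mu^+}[X]\models\Phi(\lambda,S\cap\lambda)$. By density, it remains only to arrange $(*)$.

Let $\kappa$ be $\Sigma^m_n$-indescribable, $\mu=\kappa^{+(m-1)}$, and $\Phi$ a $\Sigma_n$ statement. Then $\Psi$ is $\Sigma_n$, so it reflects with $\bar\mu=\lambda^{+(m-1)}$. The least such $\lambda$ is not $\lambda^{+m}$-shrewd. Hence $g(\lambda)=\lambda^{+\omega}$, and $(*)$ holds.

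Let $\kappa$ be shrewd. Given a statement about $H^{V[G]}_\theta$, take $\mu=\theta^+$, and let $\Phi$ assert it of the predecessor of the largest cardinal. Add to $\Psi$ that the largest cardinal $\mu$ is the successor of a cardinal above $\kappa$, and that $\kappa$ is $\theta'$-shrewd for all $\theta'\in(\kappa,\mu]$. Reflect with $\bar\mu$ least. Then $\lambda$ is $\theta'$-shrewd for $\theta'\le\bar\mu$, and by minimality it is not $\bar\mu^+$-shrewd. Hence $g(\lambda)=\bar\mu^{+\omega}$, and $(*)$ holds. $\dashv$

This proves Theorem 1 under GCH.

If GCH fails, first force it by the usual reverse Easton iteration, which adds a Cohen subset to each successor cardinal of the current model. This step preserves the large cardinals in question. For inaccessible $\kappa$, the $V_{\kappa+m}$ of the extension is determined by the stages through the one at $\kappa^{+(m-1)}$. That part of the iteration has a dense subset uniformly definable over $V_{\kappa+m-1}$, so forcing a $\Sigma^m_n$ statement with it is $\Sigma^m_n$.

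Suppose $p$ forces $\varphi(\kappa,\dot S)$. Reflect "some extension of $p\restriction\kappa$ in this part forces $\varphi(\kappa,\dot S)$" to an inaccessible $\lambda$ above the support of $p\restriction\kappa$ at which $\dot S\cap V_\lambda$ names $S\cap\lambda$. The reflected condition is compatible with $p$. The same argument, applied to a sufficiently large $H_\theta$, works for shrewdness. Theorem 1 is proved.

## Section Six. The Failure for $\Pi^m_n$

Fix $m\ge2$ and $n\ge1$, and let $d=\max(n-2,0)$. The obstruction is that in $L[R]$ the small models witnessing $\Pi^m_n$-indescribability form a chain. This is the phenomenon behind Moschovakis's theorem that in $L$ the least $\Sigma^m_n$-indescribable is below the least $\Pi^m_n$-indescribable. Hauser [89] reversed that order by forcing.

We need a failure of the chain property that no cardinal-preserving extension can repair. We hide information by partial genericity, an idea going back to Harrington [74], and for $n=1$ we use the localization of David [82].

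Work in $L$, and let $\kappa$ be the least totally indescribable cardinal. For inaccessible $\lambda\le\kappa$, a *label* is a constructible subset of $\lambda$. For $\lambda<\kappa$, choose a label $F_\lambda$ and a higher-order formula that is true of $(\lambda,F_\lambda)$ and of no $(\lambda',F_\lambda\cap\lambda')$ with $\lambda'<\lambda$ inaccessible. Then:

$(\dagger)$ For each $F\subseteq\kappa$, only countably many $\lambda$ have $F_\lambda=F\cap\lambda$.

**Marking labels.** Fix an inaccessible $\lambda\le\kappa$, and write $\mu=\lambda^{+(m-1)}=\beta^+$. Take the usual $\diamondsuit$-sequence $\langle D_\xi\rangle$ on the points of $\mu^+$ of cofinality $\mu$. Confine the search for a counterexample at $\xi$ to the levels of $L$ in which $\xi$ is a cardinal, so that the sequence is $\Delta_1$ over $L_{\mu^+}$.

These points are partitioned into the stationary sets $E_F=\{\xi:D_\xi\cap(\lambda+1)=F\}$, for labels $F$, and $E_*=\{\xi:\lambda\in D_\xi\}$. Let $C$ be the club of $\xi>\mu$ with $L_\xi\prec_{\Sigma_d}L_{\mu^+}$, and put
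$$Z_F=C\cap\bigcup_{F'\ne F}E_{F'}.$$

Let $c$ be a sequence of subsets of $\mu$. An ordinal $\xi\le|c|$ is a *closure point* of $c$ if no $c(\eta)$ with $\eta<\xi$ codes a well-order of type $\ge\xi$. Let $T(Z)$ be the tree of such sequences of length $<\mu^+$ with no closure point in $Z$.

For $\eta<\mu^+$, let $L_{\gamma(\eta)}$ be the least model of ZFC$^-$ + "all sets have size $\le\mu$" that contains $\mu$ and $\langle k_{\eta'}:\eta'<\eta\rangle$. Let $k_\eta$ be the least relation on $\mu$ isomorphic to it.

A sequence $Y$ of elements of $L_\mu$ *flags* $(\eta,\nu)$ at $\xi$ if $Y(\xi)=(B,k_\eta\cap B,\nu)$, where $B$ is transitive, contains $\nu$ and $Y\restriction\xi$, and is elementary in $(L_\mu,\in,k_\eta)$. For $Y:\mu\to L_\mu$, let $c_Y(\eta)$ be the set of $\nu<\mu$ such that $(\eta,\nu)$ is flagged cofinally often. The statement
$$\Theta(Y,F):\qquad c_Y\text{ has no closure point in }Z_F$$
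is $\Pi_{d+1}$ over $H_{\mu^+}$, with parameters $\lambda,\mu$, in any extension of $L$ with the same cardinals.

If $n\ge2$, call $F$ *marked* if $\Theta(Y,F)$ holds for some $Y$.

If $n=1$, call $\nu<\mu$ *good* for $Y,F$ if $\Theta(Y\restriction\nu,F)$, with $\nu$ for $\mu$, holds in every limit level of $L[Y\restriction\nu]$ that contains the parameters and in which $\nu$ is regular. Call $F$ *marked* if for some $Y$ there is a club in $\mu$ all of whose points of $L$-cofinality $\beta$ are good. This implies $\Theta(Y,F)$ in any extension with the same cardinals in which $\beta$ is regular. Otherwise a hull of a level witnessing failure would collapse to a counterexample at such a point.

In both cases "$F$ is marked" is $\Sigma_n$ over $H_{\mu^+}$ in $\lambda,H_\mu$.

**The forcing at $\lambda$.** Use as indices the labels together with $\mu^+$ *blanks*. Put $Z_i=\emptyset$ for blanks $i$. A condition of $\mathcal Q^*$ is a pair $(t,a)$ such that:

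- $t$ assigns elements $t_i\in T(Z_i)$ to at most $\mu$ indices;
- $a$ assigns to fewer than $\mu$ indices a sequence $a_i\in(L_\mu)^{<\mu}$ and fewer than $\mu$ restraints $(\eta,\nu)$, where $\eta<|t_i|$ and $\nu\in\mu\setminus t_i(\eta)$.

Extensions lengthen the sequences and enlarge the sets of restraints, adding no flag for a pair already restrained at that index. Write $A(t)$ for the poset of possible $a$'s.

If $n=1$, a condition also assigns to fewer than $\mu$ labels $F$ a closed subset of $|a_F|+1$ whose points of cofinality $\beta$ are good for $a_F,F$. These sets are ordered by end-extension.

Let $\mathcal Q(F)$ be the restriction of $\mathcal Q^*$ to $F$ and the blanks.

**Lemma 6.1.** *The forcings $\mathcal Q^*$, $\mathcal Q(F)$ and $\mathcal Q(F)\times T(E_*)$ are ${<}\lambda$-closed, add no $\beta$-sequences, preserve cofinalities and GCH, and mark the labels among their indices. The factor $T(E_*)$ does not change the resulting $H_{\mu^+}$.*

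*Proof.* The $t$-part, with or without $T(E_*)$, is ${<}\mu$-closed. It adds no $\mu$-sequences. To see this, take an elementary submodel of size $\mu$, closed under shorter sequences, that meets $\mu^+$ in a point of $E_*$ (for $\mathcal Q^*$) or of $E_F$ (for the other two). A generic sequence for this model has a lower bound.

The $t$-part produces sequences $c_i$ of length $\mu^+$, since after appending a long well-order one may continue freely up to its order type. Let $c=\langle c_i\rangle$. Then $A(c)$ is ${<}\mu$-closed, and it is $\mu^+$-cc by a $\Delta$-system argument. It adds sequences $Y_i$ with $c_{Y_i}=c_i$, so $\Theta(Y_F,F)$ holds. The further part for $n=1$ has size $\mu$. Thus subsets of $\mu$ have names of size $\mu$ that lie in $L$ and involve only these last two parts. The whole forcing has size $\mu^+$.

It remains to show that for $n=1$ no $\beta$-sequences are added. The forcing is ${<}\beta$-closed. Let $z$ list the forcing, a condition and $\beta$ dense open sets. For $i<\beta$ let $M_i$ be the Skolem hull of $\beta\cup\{z,\langle M_j:j<i\rangle\}$ in $L_{\mu^{+(i+3)}}$. Put $M=\bigcup_iM_i$ and $\nu=M\cap\mu$. The same recursion can be carried out over the collapse $L_\chi$ of $M$. So $\nu$ is singular in $L_{\chi+\omega}$.

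By least choices, build a descending $\beta$-sequence of conditions in $M$. At stage $i$, meet the $i$th given set and all dense open subsets of the $(t,a)$-part that lie in $M_i$. Also push the closed sets at the label indices in $M_i$ above $M_i\cap\mu$.

The union of the $(t,a)$-parts is generic for $M$. In an extension below it, the collapse of $M$ lifts and sends $Y_F$ to $Y_F\restriction\nu$ for each label index $F\in M$. So the $\Pi_1$ statement $\Theta(Y_F\restriction\nu,F)$ holds in the levels up to $\chi$. In higher limit levels $\nu$ is singular. Hence $\nu$ is good, and adjoining it to the closed sets gives a lower bound. $\dashv$

Let $K$ be $\mathcal Q^*$-generic. Let $H^*$ and $H_F$ be the $H_{\mu^+}$ of $L[K]$ and of $L[K\cap\mathcal Q(F)]$ respectively. They have the same $H_\mu$.

**Lemma 6.2.** $H_F\prec_{\Sigma_{n-1}}H^*$ *for every label $F$.*

*Proof.* We may assume $n\ge2$. Let $\mathcal B\supseteq\mathcal Q^*$ be defined in the same way but with every $Z_i$ empty. Call a filter on $\mathcal B$ *adequate* if:

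(a) it consists of the pairs $(t,a)$ with $t$ an initial part of an array $c$ and $a$ in an $A(c)$-generic filter over $L[c]$, where each $c_i$ has length $\mu^+$ and $L[c]$ has no new $\mu$-sequences;

(b) if $d\ge1$, then for each $U\subseteq\mathcal B$ that is $\Sigma_d$ over $L_{\mu^+}$, it meets $U$ or contains a condition with no extension in $U$.

*The filter $K$ is adequate.* Only (b) needs proof. Given $(t,a)\in\mathcal Q^*$, choose $\eta>\mu$ with $(t,a)$ and the parameter of $U$ in $L_\eta$. Append the least code for $\eta$ to $t_F$ for every label $F$. There are at most $\mu$ labels, so this gives a condition $(t',a)$.

Let $\xi$ be the next point of $C$ above $\eta$. If $(t',a)$ has an extension in $U$, it has one in $L_\xi$. That extension belongs to $\mathcal Q^*$, because at the labels it has no new closure point $\le\eta$, and $C\cap(\eta,\xi)=\emptyset$. Now (b) follows by density.

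*A truth lemma for adequate filters.* Use ramified terms in at most $\mu$ of the $Y_i$. By the description of names in Lemma 6.1, these denote all elements of $H^*$, and those mentioning no label other than $F$ denote the elements of $H_F$. The atoms are now the $a$'s without restraints.

For a sentence $\psi$, put $p\Vdash^*\psi$ if $p$ extends some $(t,a)$ with the following properties. All $t_i$, $i\in J=\operatorname{dom}t$, have the same length $\delta$. The sentence $\psi$ mentions only indices in $J$. There is a decision system for $\psi$ on $A(t)$ below $a$ which, after some injective renaming of $J$ into $\mu$, belongs together with $J$ to $L_{\gamma(\delta)}$. This relation is $\Sigma_1$.

If $\psi$ is true, some member of the filter $\Vdash^*\psi$. Indeed, maximal antichains of $A(c)$ give a decision system of size $\mu$. It lies in $L$, and we take $J$ and $\delta$ large enough.

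For the converse, we check as in Lemma 5.2 that each set $E$ of such a system is predense below $a$ in $A(c)$. Let $b\le a$. Ignore the indices outside $J$, and call a restraint $(\eta,\nu)$ of $b$ new if $\eta\ge\delta$. A stem is now a renamed tuple $\langle b_i\rangle$. The relation $D$ of Lemma 5.2 belongs to $L_{\gamma(\delta)}$. So for each new $\eta$ it is definable over $(L_\mu,\in,k_\eta)$ from one node.

At each index in the support of $b$, append an element, not a flag, that codes the stem of $b$ and these nodes. Take an $\in$-minimal transitive model which is elementary for some new $k_\eta$ and contains the lengthened stem, and choose the $D$-extension inside it. The model in any further flag for a new restraint would contain that stem and contradict minimality. So $b$ is compatible with a member of $E$.

Extend $\Vdash^*$ to quantifiers as before. By (b) and the remark after Lemma 5.3, a $\Pi_d$ statement holds for an adequate filter iff some member of the filter $\Vdash^*$ it.

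*Elementarity.* Suppose $H^*\models\varphi(\tau_1^K,\tau_0^K)$, where $\varphi$ is $\Pi_d$ and $\tau_0$ mentions no label other than $F$. Take $p\in K$ with $p\Vdash^*\varphi(\tau_1,\tau_0)$.

Below any extension of $p$, we can copy the part of $p$ at the labels other than $F$ onto unused blanks. So there is an involution $\pi\in L$ that exchanges those labels with blanks not mentioned in $p,\tau_0,\tau_1$, and has $\pi p\in K$.

The filter $\pi K$ is adequate, contains $p$, and yields the same $H^*$. Thus $H^*\models\varphi(\tau_1^{\pi K},\tau_0^K)$, and $\tau_1^{\pi K}\in H_F$. The Tarski-Vaught test gives $H_F\prec_{\Sigma_{d+1}}H^*$. $\dashv$

Let $\mathcal E$ be the Easton product, over inaccessible $\lambda<\kappa$, of the forcings $\mathcal Q(F_\lambda)\times T(E_*)$ defined at $\lambda$. Let $V_1$ be the extension of $L$ by $\mathcal E\times\mathcal Q^*$, where $\mathcal Q^*$ is defined at $\kappa$. Lemma 6.1 and Easton's factoring argument show that cofinalities and GCH are preserved. They also show that $H_{\lambda^{+m}}$ depends only on the factors up to and including $\lambda$.

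**Lemma 6.3.** *$\kappa$ is $\Pi^m_n$-indescribable in $V_1$.*

*Proof.* Suppose $(p_0,q_0)$ forces a $\Pi_n$ statement $\varphi(\kappa,\dot S)$ over $H_{\mu^+}$, where $\mu=\kappa^{+(m-1)}$ and $\dot S$ names a subset of $\kappa$. Since $\mathcal E$ is $\kappa$-cc of size $\kappa$ and $\mathcal Q^*$ adds no $\kappa$-sequences, we may take $\dot S\subseteq L_\kappa$ to be an $\mathcal E$-name.

Lemma 6.2 remains true after forcing with $\mathcal E\in H_F$. So $\varphi$ passes down to the corresponding extension of every $H_F$. By the last assertion of Lemma 6.1, $L$ therefore satisfies:

> For every label $F$, some condition of $\mathcal E\times\mathcal Q(F)\times T(E_*)$ whose first coordinate extends $p_0$ forces $H_{\mu^+}\models\varphi(\kappa,\dot S)$.

By total indescribability this reflects to an inaccessible $\lambda$ with $p_0\in L_\lambda$, at which $\dot S\cap L_\lambda$ names $S\cap\lambda$. Apply the reflected statement to $F_\lambda$. We obtain an extension of $(p_0,q_0)$ that forces $\varphi$ to reflect at $\lambda$. $\dashv$

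**Lemma 6.4.** *If $L[R]\supseteq V_1$ has the same cardinals as $V_1$, then $\kappa$ is not $\Pi^m_n$-indescribable in $L[R]$.*

*Proof.* Work in $L[R]$. At each inaccessible $\lambda<\kappa$, the label $F_\lambda$ is still marked. It is the only marked label. Otherwise, the closure points of two witnesses and of the $T(E_*)$-generic would give a club in $\lambda^{+m}$ avoiding $Z_F\cup Z_{F'}\cup E_*$ for some $F\ne F'$. But that union contains every point of $C$ of cofinality $\lambda^{+(m-1)}$.

Suppose $\kappa$ is $\Pi^m_n$-indescribable, and let $\mu=\kappa^{+(m-1)}$. We claim that for each $F\subseteq\kappa$ there is $\delta\in(\mu,\mu^+)$ such that $L_\delta[R]\prec_{\Sigma_{n-1}}L_{\mu^+}[R]$ and
$$L_\delta[R]\models\text{“exactly one label is marked, and it is not }F\text{”}.$$
The nonexistence of such a $\delta$ is $\Pi_n$. If it held, it would reflect to an inaccessible $\lambda$ above the exceptions in $(\dagger)$. But at such a $\lambda$, any sufficiently large elementary level of $L_{\lambda^{+m}}[R]$ is as required. This proves the claim.

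Apply the claim to $\emptyset$, obtaining $\delta_0$ with marked label $F_0$. Apply it to $F_0$, obtaining $\delta_1$ with marked label $F_1\ne F_0$. The smaller of $L_{\delta_0}[R]$ and $L_{\delta_1}[R]$ is $\Sigma_{n-1}$-elementary in the larger. Being marked is $\Sigma_n$, so the larger model has two marked labels. This is a contradiction. $\dashv$

Lemmas 6.3 and 6.4 prove Theorem 2.

## References

Beller-Jensen-Welch [82] *Coding the Universe*, Cambridge University Press.

David [82] A very absolute $\Pi^1_2$ real singleton, Annals of Mathematical Logic.

Friedman [94] A simpler proof of Jensen's coding theorem, Annals of Pure and Applied Logic; arXiv:math/9211204.

Friedman [97] Coding without fine structure, Journal of Symbolic Logic; arXiv:math/9509208.

Friedman [00] *Fine Structure and Class Forcing*, de Gruyter.

Friedman [10] Constructibility and class forcing, in *Handbook of Set Theory*, Springer.

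Friedman-Schindler-Schrittesser [14] Coding over core models, arXiv:2209.08696.

Harrington [74] The constructible reals can be anything, preprint.

Hauser [89] *Independence Results for Indescribable Cardinals*, thesis, California Institute of Technology.

Jensen-Solovay [70] Some applications of almost disjoint sets, in *Mathematical Logic and Foundations of Set Theory*, North-Holland.

Lücke [22] Strong unfoldability, shrewdness and combinatorial consequences, Proceedings of the American Mathematical Society; arXiv:2107.12722.
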